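\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ds}{d_\square}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pat}{pat}

\title{Sharp rates for limits of permutation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio proved that every convergent permutation sequence has a limit permutation, and that every limit permutation arises in this way. We sharpen both statements. If the distribution of the subpermutations of a single length $k$ converges up to an error $\delta\le1/2$, then the sequence is eventually within rectangular distance $O(1/k+1/\sqrt{k\log(1/\delta)})$ of a limit permutation. This is optimal for all $k$ and $\delta$. In particular, the largest distance between two permutations with identical subpermutation counts of length $k$ is of order $1/k$. Conversely, every limit permutation is approximated by a permutation of length $n$ whose subpermutations of length $k$ have the correct distribution up to $O(\min\{\sqrt{k^3/n},\,k^{7/2}/n\})$, for all $k$ at once. An error of order $\min\{1,k^3/n\}$ can be unavoidable, so $n^{1/3}$ is the threshold for such approximations.
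\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, and write $|\sigma|=n$ for $\sigma\in S_n$. A set of $k$ points in the plane with distinct abscissae and distinct ordinates determines a \emph{pattern} in $S_k$, which records the order of the ordinates from left to right. For $\tau\in S_k$ and $\sigma\in S_n$ with $k\le n$, the \emph{subpermutation density} $t(\tau,\sigma)$ is the proportion of $k$-subsets of $\{(i,\sigma(i)):i\in[n]\}$ with pattern $\tau$.

The aim of this paper is to find the quantitative form of the limit theorem of Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio~\cite{HKMRS}. We view their \emph{limit permutations}, now also called \emph{permutons}, as probability measures on $[0,1]^2$ with uniform marginals, and we denote the set of these by $\cZ$. For $\mu\in\cZ$, the density $t(\tau,\mu)$ is the probability that $|\tau|$ independent points with law $\mu$ have pattern $\tau$. The main theorem of~\cite{HKMRS} has two parts. First, if $|\sigma_n|\to\infty$ and $t(\tau,\sigma_n)$ converges for every $\tau$, then there is $\mu\in\cZ$ with $t(\tau,\sigma_n)\to t(\tau,\mu)$ for every $\tau$. Second, every $\mu\in\cZ$ is such a limit. See~\cite{BFW} for a survey of the resulting theory.

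We ask how much of the limit survives when only finitely many densities converge, and how quickly a given limit can be approached. Two distances are involved. The \emph{rectangular distance} is
\[
\ds(\mu,\nu)=\sup_{I,J}|\mu(I\times J)-\nu(I\times J)|,
\]
where $I$ and $J$ are intervals. Here $\sigma\in S_n$ stands for the uniform distribution $\mu_\sigma$ on the union of the squares $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$. If each of $\alpha,\beta$ is a limit permutation or a permutation of length at least $k$, we also put
\[
d_k(\alpha,\beta)=\frac12\sum_{\tau\in S_k}|t(\tau,\alpha)-t(\tau,\beta)|.
\]

\begin{definition}
A permutation sequence $(\sigma_n)$ with $|\sigma_n|\to\infty$ is \emph{$(k,\delta)$-convergent} if $\limsup_{m,n\to\infty}d_k(\sigma_m,\sigma_n)\le\delta$.
\end{definition}

Thus $(k,0)$-convergence means that the densities of length $k$ converge. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line. For $k\ge2$ and $0\le\delta\le1/2$ let
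\[
\omega(k,\delta)=\frac1k+\frac1{\sqrt{k\log(1/\delta)}},\qquad\text{with }\omega(k,0)=\frac1k .
\]

\begin{theorem}[Main result]\label{main}\leavevmode
\begin{itemize}
\item[(i)] Let $k\ge2$ and $0\le\delta\le1/2$. For every $(k,\delta)$-convergent sequence $(\sigma_n)$ there is $\mu\in\cZ$ such that
\[
\limsup_{n\to\infty} d_k(\sigma_n,\mu)\le\delta\qquad\text{and}\qquad\limsup_{n\to\infty}\ds(\sigma_n,\mu)\le C\omega(k,\delta).
\]
Moreover, some $(k,\delta)$-convergent sequence has $\limsup_n\ds(\sigma_n,\mu)\ge c\,\omega(k,\delta)$ for every $\mu\in\cZ$.
\item[(ii)] For every $\mu\in\cZ$ and every $n$ there is $\sigma_n\in S_n$ such that
\[
d_k(\sigma_n,\mu)\le C\min\Big\{\sqrt{k^3/n},\ k^{7/2}/n\Big\}\qquad\text{for all }k\le n.
\]
Moreover, whenever $4\le k\le n$, there is $\mu\in\cZ$ such that $d_k(\sigma,\mu)\ge c\min\{1,k^3/n\}$ for every $\sigma\in S_n$.
\end{itemize}
\end{theorem}

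In (i), any accumulation point of $(\mu_{\sigma_n})$ may serve as $\mu$. Taking $\delta=0$ and all $k$ therefore recovers the first part of the theorem in~\cite{HKMRS}. By (ii),
\[
\sup_{\mu\in\cZ}\min_{\sigma\in S_n}d_{k(n)}(\sigma,\mu)\to0\qquad\text{if and only if}\qquad k(n)=o(n^{1/3}).
\]
Part (i) comes from a sharp analogue of the inverse counting lemma for graphs~\cite{BCLSV}.

\begin{theorem}\label{inverse}
For all $k\ge2$ and $0\le\delta\le1/2$,
\[
c\,\omega(k,\delta)\le\sup\{\ds(\mu,\nu):\mu,\nu\in\cZ,\ d_k(\mu,\nu)\le\delta\}\le C\omega(k,\delta).
\]
\end{theorem}

We also obtain the optimal bound when the densities are compared one at a time.

\begin{cor}\label{single}
Let $k\ge2$ and $0<\delta\le e^{-e}$. Up to absolute constant factors, the supremum of $\ds(\mu,\nu)$ over all $\mu,\nu\in\cZ$ with $|t(\tau,\mu)-t(\tau,\nu)|\le\delta$ for all $|\tau|\le k$ is
\[
\frac1k+\frac{\log\log(1/\delta)}{\log(1/\delta)}.
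\]
\end{cor}

The case $\delta=0$ of Theorem~\ref{inverse} is sharp even for finite permutations.

\begin{theorem}\label{finite}
The upper bound in Theorem~\ref{inverse} also holds for two permutations of the same length $n\ge k$. For every $k\ge2$ there are $n\ge k$ and $\sigma,\sigma'\in S_n$ with $d_k(\sigma,\sigma')=0$ and $\ds(\sigma,\sigma')\ge1/(4k)$.
\end{theorem}

We now compare these results with earlier work. The sampling lemma of~\cite{HKMRS} gives the upper bound $O(k^{-1/4})$ in Theorem~\ref{inverse}. As Maga~\cite{Maga} points out, its proof gives $O(\sqrt{\log k/k})$, a rate already found by Cooper~\cite{Cooper}. Standard empirical process bounds remove the logarithm, which settles the upper bound for constant $\delta$. It is also known that densities determine polynomial moments. This was used for words in~\cite{KR,HKP} and for permutations in~\cite{BLL,BFW}, and together with Jackson's theorem it yields the upper bound for $\delta=0$. The main new points in Theorem~\ref{inverse} are the dependence on $\delta$ and, above all, the lower bound $c/k$ for densities that agree exactly. Distinct permutations with equal densities were studied by Ma, Zhong and Zhang~\cite{MZZ}, whose concern is the least length of such a pair. Theorem~\ref{finite} does not control the length.

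For part (ii), Maga~\cite{Maga} deduced from discrepancy theory that every $\mu$ is within rectangular distance $O(\log^{3/2}n/n)$ of a permutation of length $n$. This implies the bound $O(k^3\log^{3/2}n/n)$ for $d_k$ (see Remark~\ref{gap}). Beniamini, Lavee and Linial~\cite{BLL} showed that the error is at least of order $1/n$ when $\mu$ is uniform and $k\ge4$ is fixed, and they attained this for $k=4$. Recently Schein~\cite{Schein} attained it for every fixed $k$, using a general estimate for $U$-statistics. We therefore do not claim the rate $1/n$ for fixed $k$ as new. What we add is a bound that is uniform in $\mu$ and polynomial in $k$, the lower bound $k^3/n$, and the exact threshold. For $n$ much larger than $k^3$, the bounds in (ii) still differ by a factor of order at most $\sqrt k$.

Some of our tools are borrowed. Stratified sampling along the Hilbert curve is used in numerical integration~\cite{HO}. The vanishing of Poisson sums for densities with compactly supported Fourier transform is classical~\cite{Feller}. Hiding the phase of an alternating pattern is also the idea behind a lower bound of Rivkin, Valiant and Valiant~\cite{RVV} in trace reconstruction.

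Section~\ref{prelim} collects notation and probabilistic tools. Section~\ref{random} deals with the approximation of subpermutation densities, and Section~\ref{rect} with the rectangular distance. The theorems above are deduced in Section~\ref{limits}. An appendix contains the proof of an analytic lemma.

\section{Preliminaries}\label{prelim}

We first recall what we need about limit permutations, and then state some probabilistic tools.

\subsection{Probability distributions on the unit square}\label{basic}
By~\cite{HKMRS}, the space $(\cZ,\ds)$ is compact, each $t(\tau,\cdot)$ is continuous on it, and $|t(\tau,\sigma)-t(\tau,\mu_\sigma)|\le\binom{|\tau|}2/|\sigma|$. For $\mu\in\cZ$ and $x,y\in\mathbb R$, let $F_\mu(x,y)=\mu((-\infty,x]\times(-\infty,y])$. This function is $1$-Lipschitz in each variable, and $\ds(\mu,\nu)\le4\|F_\mu-F_\nu\|_\infty$.

We write $\pat(W)$ for the pattern of a tuple $W$ of points. Take $k$ independent points from $\mu$, or $k$ distinct random points of $\sigma$ in random order. Their horizontal and vertical ranks are obtained from their pattern by a uniformly random numbering. Hence $d_k$ is also the total variation distance between the laws of these ranks, and $d_j\le d_k$ for $j\le k$.

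Any probability measure on the plane with atomless marginals has the same pattern distributions as a member of $\cZ$. To see this, apply the marginal distribution functions to the two coordinates.

\subsection{Probabilistic tools}
Let $T$ be a bounded function of independent variables $z_1,\dots,z_n$, and let $\E_i$ denote averaging over $z_i$. The \emph{Hoeffding decomposition} writes $T$ as the orthogonal sum of the terms
\[
T_R=\prod_{i\in R}(1-\E_i)\prod_{i\notin R}\E_i\,T,\qquad R\subseteq[n].
\]
The \emph{Efron--Stein inequality}~\cite{ES} states that $\Var T\le\frac12\sum_i\E(T-T^{(i)})^2$, where $T^{(i)}$ is obtained by resampling $z_i$. The \emph{Dvoretzky--Kiefer--Wolfowitz inequality}~\cite{Massart} states that the empirical distribution function of $m$ independent real samples is within $s$ of the true one everywhere, except with probability at most $2e^{-2ms^2}$.

\begin{lemma}\label{means}
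If $V$ and $V'$ have variance at most $v$ and $\Pb(V\ne V')\le\eta\le3/4$, then $|\E V-\E V'|\le4\sqrt{\eta v}$.
\end{lemma}

\begin{proof}
Let $D=V-V'$. By Cauchy--Schwarz, $(\E D)^2\le\eta\,\E D^2\le\eta((\E D)^2+4v)$.
\end{proof}

For $\lambda>0$ and an integer $p\ge0$, the $(p+1)$st point of a Poisson process of intensity $\lambda$ on $[0,\infty)$ has density $\gamma_p(x)=\lambda e^{-\lambda x}(\lambda x)^p/p!$ and variance $(p+1)/\lambda^2$. The next lemma, proved in the appendix, builds a narrow kernel from these densities.

\begin{lemma}\label{kernel}
There is a Schwartz function $K$ on $\mathbb R$ with $\int K=1$ and the following property. For all $0<B\le\lambda$ and $x_0\in[0,1]$ there are complex numbers $b_p$ such that
\[
\sum_{p\le8\lambda}|b_p|\le Ce^{16B^2/\lambda},\qquad
\int_0^1\Big|BK(B(x-x_0))-\sum_{p\le8\lambda}b_p\gamma_p(x)\Big|\,dx\le C2^{-8\lambda}.
\]
\end{lemma}

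\section{Random permutations and subpermutation densities}\label{random}

In this section we establish the two bounds in Theorem~\ref{main}(ii). The upper bound comes from a stratified random permutation, and the lower bound from an explicit limit permutation.

\subsection{Patterns with prescribed points}
Fix $\mu\in\cZ$ and $k\ge2$. For an $r$-tuple $z$ of points, let $p_\tau(z)$ be the probability that $z$ and $k-r$ independent points from $\mu$ together have pattern $\tau\in S_k$.

\begin{lemma}\label{overlap}
For $1\le r\le k$ we have $\sum_{\tau\in S_k}\big(\int p_\tau^2\,d\mu^r\big)^{1/2}\le(4k)^{r/2}$.
\end{lemma}

\begin{proof}
Let $W=(W_1,\dots,W_k)$ have law $\mu^k$, and let $\mathcal A$ be the set of $r$-tuples of distinct elements of $[k]$. For $A=(a_1,\dots,a_r)\in\mathcal A$, let $C_A$ be the set of all $z$ such that substituting $z_1,\dots,z_r$ for $W_{a_1},\dots,W_{a_r}$ changes no horizontal or vertical rank. Put $h_A=\one_{C_A}/\mu^r(C_A)$.

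Condition on the points $W_j$ with $j\notin A$. Then $C_A$ is the class of $(W_{a_1},\dots,W_{a_r})$ in a partition into at most $|\mathcal A|^2$ classes, and the class determines the pattern. It follows that
\begin{equation}\label{hA}
\E\int h_A^2\,d\mu^r=\E\frac1{\mu^r(C_A)}\le|\mathcal A|^2,\qquad
p_\tau(z)=\E\big[\one[\pat(W)=\tau]\,h_A(z)\big]
\end{equation}
for almost every $z$.

We claim that, in the absence of ties, $z$ lies in at most $4^r$ of the sets $C_A$. If $z\in C_A$, then the points $W_{a_l}$ have the same horizontal order as the points $z_l$. Moreover, the horizontal rank of $W_{a_l}$ in $W$ equals
\[
1+\#\{j:W_j\text{ left of }z_l\}-\#\{i:W_{a_i}\text{ left of }z_l\}+\#\{i:z_i\text{ left of }z_l\}.
\]
So, given $W$ and $z$, the tuple $A$ is determined by how the two $r$-tuples interleave horizontally. There are at most $\binom{2r}r\le4^r$ possibilities, which proves the claim.

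Let $h=|\mathcal A|^{-1}\sum_Ah_A$. The claim gives $h^2\le4^r|\mathcal A|^{-2}\sum_Ah_A^2$, and so $\E\int h^2d\mu^r\le4^r|\mathcal A|\le(4k)^r$. Averaging the second formula in \eqref{hA} over $A$ and using Cauchy--Schwarz, we get
\[
\int p_\tau^2\,d\mu^r\le t(\tau,\mu)\,\E\Big[\one[\pat(W)=\tau]\int h^2d\mu^r\Big].
\]
Take square roots, sum over $\tau$, and apply Cauchy--Schwarz again.
\end{proof}

Call two points of a configuration \emph{adjacent} if they are consecutive in its horizontal or vertical order. Let $p^*_\tau(z,w)$ be the probability that $z$, $w$ and $k-2$ independent points from $\mu$ have pattern $\tau$, with $z$ and $w$ adjacent.

\begin{lemma}\label{adjacent}
If $\rho\ll\mu^2$ is a measure of finite total mass $|\rho|$, then
\[
\sum_{\tau\in S_k}\Big(\int (p_\tau^*)^2\,d\rho\Big)^{1/2}\le2k^{3/2}|\rho|^{1/2}.
\]
\end{lemma}

\begin{proof}
Given the $k-2$ random points, classify the adjacent pairs $(z,w)$ by the horizontal and vertical ranks of $z$ and $w$. There are at most $4k^3$ classes, and each determines a pattern. Let $\mathcal C_\tau$ be the random set of classes $Q$ with pattern $\tau$ and $\rho(Q)>0$. Then $p^*_\tau=\E\sum_{Q\in\mathcal C_\tau}\one_Q$ holds $\rho$-almost everywhere. With $q_\tau=\E\sum_{Q\in\mathcal C_\tau}\rho(Q)$, Cauchy--Schwarz gives
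\[
(p_\tau^*)^2\le q_\tau\,\E\sum_{Q\in\mathcal C_\tau}\frac{\one_Q}{\rho(Q)},\qquad\text{so}\qquad\int(p_\tau^*)^2d\rho\le q_\tau\,\E|\mathcal C_\tau|.
\]
The lemma follows, since $\sum_\tau q_\tau\le|\rho|$ and $\sum_\tau|\mathcal C_\tau|\le4k^3$.
\end{proof}

\subsection{Stratified random permutations}

\begin{lemma}\label{strata}
For every $\mu\in\cZ$ and every $n$ we can write $n\mu=\mu_1+\dots+\mu_n$, where $\mu_i$ is a probability measure carried by a rectangle $I_i\times J_i$, in such a way that the crosses $\Gamma_i=(I_i\times[0,1])\cup([0,1]\times J_i)$ satisfy $\sum_i\mu(\Gamma_i)^2\le C$.
\end{lemma}

\begin{proof}
The Hilbert curve $\varphi:[0,1]\to[0,1]^2$ is surjective and H\"older continuous with exponent $1/2$. The image $\tilde\mu$ of $\mu$ under the Borel map $z\mapsto\min\varphi^{-1}(z)$ has no atoms. Divide $[0,1]$ into $n$ intervals of $\tilde\mu$-measure $1/n$, with lengths $s_1,\dots,s_n$. Let $\mu_i$ be the image under $\varphi$ of the restriction of $n\tilde\mu$ to the $i$th interval. It is carried by a square of side at most $C\sqrt{s_i}$. Since $\mu$ has uniform marginals, $\mu(\Gamma_i)^2\le Cs_i$.
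\end{proof}

\begin{lemma}\label{upper2}
Let $z_1,\dots,z_n$ be independent with laws $\mu_1,\dots,\mu_n$ as in Lemma~\ref{strata}, and let $\sigma$ be their pattern. If $k\ge2$ and $k^3\le n$, then
\[
\E\,d_k(\sigma,\mu)\le C\min\big\{\sqrt{k^3/n},\,k^{7/2}/n\big\}\qquad\text{and}\qquad\Var d_k(\sigma,\mu)\le Ck^4/n^2 .
\]
\end{lemma}

\begin{proof}
There are almost surely no ties, because $\mu_i\le n\mu$. Put $T_\tau=t(\tau,\sigma)$. We may sample $k$ points from $\mu$ by choosing independent uniform indices in $[n]$ and then sampling from the corresponding measures $\mu_i$. Conditional on the indices being distinct, the pattern has law $(\E T_\tau)_\tau$. Hence $\frac12\sum_\tau|\E T_\tau-t(\tau,\mu)|\le k^2/n$. With $v_{\tau,r}=\sum_{|R|=r}\E T_{\tau,R}^2$, the Hoeffding decomposition now gives
\begin{equation}\label{split}
\E\,d_k(\sigma,\mu)\le\frac{k^2}n+\sum_{r=1}^k\sum_{\tau\in S_k}\sqrt{v_{\tau,r}}.
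\end{equation}
Here $T_{\tau,R}=\prod_{i\in R}(1-\E_i)f_{\tau,R}$, where
\[
f_{\tau,R}(z_R)=\binom nk^{-1}\sum_{S\supseteq R,\ |S|=k}\Pb(\pat(z_S)=\tau\mid z_R).
\]
If $|R|=r$ and $\phi\ge0$ is a symmetric function of $k-r$ points, then
\begin{equation}\label{dom}
\binom nk^{-1}\sum_{S\supseteq R,\ |S|=k}\E\,\phi(z_{S\setminus R})\le\binom nk^{-1}\frac{n^{k-r}}{(k-r)!}\int\phi\,d\mu^{k-r}\le2\Big(\frac kn\Big)^r\int\phi\,d\mu^{k-r}.
\end{equation}
The first step expands $(n\mu)^{k-r}$, and the second uses $n(n-1)\cdots(n-k+1)\ge n^k/2$. In particular, $0\le f_{\tau,R}\le2(k/n)^rp_\tau$. Since $\prod_{i\in R}(1-\E_i)$ is an orthogonal projection,
\[
v_{\tau,r}\le4\Big(\frac kn\Big)^{2r}\frac{n^r}{r!}\int p_\tau^2\,d\mu^r .
\]
By Lemma~\ref{overlap}, $\sum_\tau\sqrt{v_{\tau,r}}\le2(4k^3/n)^{r/2}/\sqrt{r!}$. Thus the terms with $r\ge2$ in \eqref{split} sum to at most $Ck^3/n$, and the term with $r=1$ is at most $4\sqrt{k^3/n}$.

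The stratification gives a second bound for $r=1$. Let $z,z'\in I_i\times J_i$, and let $W$ consist of $k-1$ points. If $\pat(z,W)\ne\pat(z',W)$, then some point of $W$ separates $z$ from $z'$ horizontally or vertically. In that case $W\cap\Gamma_i$ contains a point adjacent to $z$ in $(z,W)$ and a point adjacent to $z'$ in $(z',W)$. Apply \eqref{dom} to $\phi(W)=|\one[\pat(z,W)=\tau]-\one[\pat(z',W)=\tau]|$. This gives
\[
|f_{\tau,\{i\}}(z)-f_{\tau,\{i\}}(z')|\le\frac{2k^2}n\big(g_i(z)+g_i(z')\big),\qquad g_i(z)=\int_{\Gamma_i}p^*_\tau(z,w)\,d\mu(w).
\]
Consequently, by Cauchy--Schwarz,
\[
v_{\tau,1}\le\frac{8k^4}{n^2}\sum_i\E\,g_i(z_i)^2\le\frac{8k^4}{n^2}\int(p^*_\tau)^2d\rho,\qquad\rho=\sum_i\mu(\Gamma_i)\,\mu_i\otimes\mu|_{\Gamma_i}.
\]
As $|\rho|=\sum_i\mu(\Gamma_i)^2\le C$, Lemma~\ref{adjacent} yields $\sum_\tau\sqrt{v_{\tau,1}}\le Ck^{7/2}/n$. This proves the bound on the expectation.

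For the variance, let $N_i=\#\{j\ne i:z_j\in\Gamma_i\}$. Resampling $z_i$ can change the pattern of a $k$-set only if the set contains $z_i$ and one of these $N_i$ points. It therefore changes $d_k(\sigma,\mu)$ by at most $N_ik^2/n^2$. The variable $N_i$ is a sum of independent indicators with mean at most $n\mu(\Gamma_i)$, so $\E N_i^2\le1+2n^2\mu(\Gamma_i)^2$. Thus $\sum_i\E N_i^2\le Cn^2$, and the Efron--Stein inequality completes the proof.
\end{proof}

\subsection{A limit permutation that is hard to approximate}
The next construction spreads a small mass over about $k^2$ locations, which a sample of size $k$ can tell apart. Each location has mass much smaller than $1/n$, and a permutation of length $n$ cannot imitate this.

\begin{lemma}\label{lower2}
There is a constant $k_0$ such that, for $k\ge k_0$ and $n\ge k^3$, some $\mu\in\cZ$ satisfies $d_k(\sigma,\mu)\ge ck^3/n$ for every $\sigma\in S_n$.
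\end{lemma}

\begin{proof}
Let $m=\lfloor(k-1)/4\rfloor$ and $M=\lfloor c_0\sqrt m\rfloor$, where $c_0>0$ is a small constant. Put $L=M^4$ and $\varepsilon=L/(800n)$, so that $\varepsilon\le1/(8m)$.

\emph{The measure.} Let $U$ be uniform on $[0,1]$, and write $\{\cdot\}$ for the fractional part. Let $\nu_0$ be the average of the laws of
\[
(U,\,3-\{MU\}),\qquad\Big(1+U,\ 1+\frac{\lfloor MU\rfloor+1-\{MU\}}M\Big),\qquad(3-\{MU\},\,U).
\]
The marginals of $\nu_0$ are uniform on $[0,3]$. Its three parts lie in the top left, central and bottom right unit squares, and each consists of $M$ decreasing segments. Hence a sample from $\nu_0$ almost surely has no increasing sequence of $M+1$ points. The central segments are arranged in increasing order.

Let $\kappa=1/(32M^2)$ and $I_{a,b}=a/M+b/(4M^2)+[0,\kappa]$ for $0\le a<M$ and $1\le b\le M$. A \emph{label} is a quadruple $l=(a,b,a',b')$ in this range, so there are $L$ labels. Put $Q_l=I_{a,b}\times I_{a',b'}\subset[0,1]^2$, and let $\nu_1$ be uniform on $\bigcup_lQ_l$. By Subsection~\ref{basic}, we may work with $\nu=(1-\varepsilon)\nu_0+\varepsilon\nu_1$.

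\emph{Reading a label.} Let $z$ be a point and $W$ an $m$-tuple of points. We call $z$ \emph{unlabelled by $W$} if $(z,W)$ has a repeated point or has no increasing sequence of length $M+1$. Otherwise, let $w$ be the point of $W$ immediately to the left of $z$, and put
\[
\hat x=\frac3m\#\{\text{points of $W$ left of $z$}\},\qquad\hat u=\frac3m\#\{\text{points of $W$ above $w$}\}.
\]
Let $a$ and $b$ be the integers nearest to $M\hat x$ and $4M\hat u$, and define $a'$ and $b'$ in the same way with the coordinates exchanged. If this procedure yields a label, we say that $W$ \emph{gives $z$ that label}. If not, $z$ is again unlabelled. The outcome depends only on the ranks of the points.

We claim that if $z=(x,y)\in Q_l$ and $W$ has law $\nu_0^m$, then $W$ gives $z$ the label $l=(a,b,a',b')$ with probability at least $1/2$. Consider the event that
\begin{itemize}
\item $W$ meets every central segment;
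\item both empirical marginal distribution functions of $W$ are within $1/(50M)$ of the true ones;
\item $W$ has an abscissa in $[x-\kappa,x]$ and an ordinate in $[y-\kappa,y]$.
\end{itemize}
It fails with probability at most $Me^{-m/(3M)}+4e^{-2m/(50M)^2}+2e^{-m\kappa/3}$, which is below $1/2$ if $c_0$ is small and $k_0$ is large. On this event, $z$ extends an increasing sequence of $M$ central points. Also $|M\hat x-a|\le\frac3{50}+\frac14+\frac1{32}<\frac12$. The point $w$ has the form $(x',3-\{Mx'\})$ with $|\{Mx'\}-b/(4M)|\le1/(32M)$, so $|4M\hat u-b|\le4(\frac3{50}+\frac1{32})<\frac12$. The other two entries are treated symmetrically, and the claim follows.

\emph{Two families of events.} Sample two $m$-tuples $W,W'$ and further points $z_0,\dots,z_{2m}$. This uses at most $k$ points. Let $E_l$ be the event that $W$ gives one of $z_0,\dots,z_m$ the label $l$ and leaves the other $m$ unlabelled. Let $E_l'$ be the event that both $W$ and $W'$ give one of $z_0,\dots,z_{2m}$ the label $l$ and both leave the other $2m$ unlabelled. Within each family the events are disjoint.

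Put $s=m\varepsilon/L=m/(800n)$. Under $\nu$, an event $E_l$ can occur only if one of its $2m+1$ points comes from $\nu_1$. Together with the claim, this gives
\begin{equation}\label{undernu}
\sum_l\Pb_\nu(E_l)\le3Ls,\qquad\Pb_\nu(E'_l)\ge(2m+1)\frac\varepsilon L(1-\varepsilon)^{4m}\cdot\frac14\ge\frac s4 .
\end{equation}

Now fix $\sigma\in S_n$. Let $\alpha_l$ and $\beta_l$ be the probabilities of $E_l$ and $E'_l$ when the points are drawn from the $n$ points of $\sigma$ with replacement. A repetition has probability at most $k^2/(2n)$, so
\begin{equation}\label{compare}
\sum_l\big(|\alpha_l-\Pb_\nu(E_l)|+|\beta_l-\Pb_\nu(E_l')|\big)\le4d_k(\sigma,\nu)+2k^2/n .
\end{equation}
Let $u(W)$ be the proportion of points of $\sigma$ that $W$ leaves unlabelled. For a point $v$ of $\sigma$, set $q_{v,l}=\E\big[\one[W\text{ gives $v$ the label }l]\,u(W)^m\big]$. The proportion left unlabelled by both $W$ and $W'$ is at most $\sqrt{u(W)u(W')}$. Since $W$ and $W'$ are independent,
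\[
\alpha_l=\frac{m+1}n\sum_vq_{v,l},\qquad\beta_l\le\frac{2m+1}n\sum_vq_{v,l}^2\le\frac{2n}m\,\alpha_l^2 .
\]
By \eqref{undernu}, at least $L/2$ labels have $\Pb_\nu(E_l)\le6s$. For each of them, either $\alpha_l\ge7s$ or $\beta_l\le98ns^2/m\le s/8$. In both cases the label contributes at least $s/8$ to the left side of \eqref{compare}. Thus $4d_k(\sigma,\nu)+2k^2/n\ge Ls/16\ge ck^3/n$, and the lemma follows if $k_0$ is large.
\end{proof}

\section{Rectangular distance}\label{rect}

We first bound $\ds$ in terms of $d_k$. We then construct distant limit permutations with equal or close densities, and finally turn them into finite permutations.

\subsection{Rectangular distance and subpermutations}

\begin{lemma}\label{upper1}
If $k\ge2$, $0\le\delta\le1/2$ and $\mu,\nu\in\cZ$ satisfy $d_k(\mu,\nu)\le\delta$, then $\ds(\mu,\nu)\le C\omega(k,\delta)$.
\end{lemma}

\begin{proof}
We may assume that $k\ge8$. The function $H=F_\mu-F_\nu$ is $2$-Lipschitz in each variable and satisfies $|H|\le1$. It vanishes outside $[0,1]^2$, because $\mu$ and $\nu$ have the same marginals. Put $m=\lfloor k/2\rfloor$, $\lambda=k/16$ and $\eta=\delta+e^{-k/4}$, so that $\eta\le3/4$.

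Let $N$ and $N'$ be independent Poisson variables with mean $\lambda$. Draw three independent samples from $\mu$, of sizes $m$, $N$ and $N'$. Let $V_{pq}$ be the proportion of points in the first sample that have at most $p$ points of the second sample to their left and at most $q$ points of the third sample below them. Define $V'_{pq}$ in the same way from $\nu$. These statistics depend only on ranks, and Chernoff's bound gives $\Pb(N+N'>k/2)\le e^{-k/4}$. So they can be coupled with $\Pb(V_{pq}\ne V'_{pq})\le\eta$.

The abscissae of the second sample and the ordinates of the third are independent Poisson processes of intensity $\lambda$ on $[0,1]$. Extend both to $[0,\infty)$. Let $\xi$ be the $(p+1)$st point of the former and $\zeta$ the $(q+1)$st point of the latter. Given the two processes, $mV_{pq}$ is binomial with parameters $m$ and $F_\mu(\xi,\zeta)$. For $p,q\le8\lambda$, the Efron--Stein inequality gives
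\[
\Var V_{pq}\le\frac1{4m}+\Var\xi+\Var\zeta\le\frac Ck,
\]
and likewise for $V'_{pq}$. By Lemma~\ref{means},
\begin{equation}\label{smoothed}
\Big|\iint H(x,y)\gamma_p(x)\gamma_q(y)\,dx\,dy\Big|=|\E V_{pq}-\E V'_{pq}|\le C\sqrt{\eta/k}\qquad(p,q\le8\lambda).
\end{equation}

Let $B^2=\lambda\log(1/\eta)/128$. Then $B\le\lambda$, since $\log(1/\eta)\le4\lambda$. Fix $(x_0,y_0)\in[0,1]^2$. As $H$ is Lipschitz, $H(x_0,y_0)$ is within $C/B$ of
\[
\iint H(x,y)\,BK(B(x-x_0))\,BK(B(y-y_0))\,dx\,dy .
\]
Both kernels have bounded $L^1$ norm. Replacing them by the sums in Lemma~\ref{kernel} therefore changes the integral by at most $C2^{-k/2}$. Now \eqref{smoothed} gives
\[
|H(x_0,y_0)|\le\frac CB+C2^{-k/2}+Ce^{32B^2/\lambda}\sqrt{\frac\eta k}
=\frac CB+C2^{-k/2}+\frac{C\eta^{1/4}}{\sqrt k}\le\frac C{\sqrt{k\log(1/\eta)}}.
\]
Finally, $\log(1/\eta)\ge c\min\{k,\log(1/\delta)\}$, and $\ds(\mu,\nu)\le4\|H\|_\infty$.
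\end{proof}

\subsection{Distant limit permutations with the same densities}
Let $f$ be an even probability density on $\mathbb R$ that is positive almost everywhere, and let $N>0$. Colour $u\in\mathbb R$ by $\chi(u)=\one[\sin Nu>0]$. Take independent $U_1,\dots,U_k$ with density $f$, and let $\mathbf w\in\{0,1\}^k$ list their colours from left to right. Let $\overline{\mathbf w}$ be the word obtained from $\mathbf w$ by exchanging $0$ and $1$.

\begin{lemma}\label{phase}\leavevmode
\begin{itemize}
\item[(a)] If $f(u)=(1-\cos u)/(\pi u^2)$ and $N=k$, then $\mathbf w$ and $\overline{\mathbf w}$ have the same law.
\item[(b)] If $f$ is the standard normal density, $0<\delta\le1/2$ and $N^2=6k\log(1/\delta)$, then the laws of $\mathbf w$ and $\overline{\mathbf w}$ are within total variation distance $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The word $\mathbf w$ is a function of the differences $D=(U_i-U_1)_{i\ge2}$ and the phase $\Theta=kU_1\bmod2\pi$. Adding $\pi$ to the phase almost surely turns $\mathbf w$ into $\overline{\mathbf w}$. It is therefore enough to show that $\Theta$ is uniform and independent of $D$.

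The joint density of $(U_1,D)$ at $(u,v_2,\dots,v_k)$ is
\[
h_v(u)=f(u)f(u+v_2)\cdots f(u+v_k).
\]
The Fourier transform of $f$ is $\max\{1-|s|,0\}$. Hence $\widehat{h_v}$ is a constant multiple of a convolution of $k$ continuous functions supported in $[-1,1]$, and so it vanishes for $|s|\ge k$. The Fourier coefficients of the periodic function $\sum_{j\in\mathbb Z}h_v(u+2\pi j/k)$ are multiples of the numbers $\widehat{h_v}(rk)$ with $r\in\mathbb Z$. All of these vanish except the one with $r=0$. Thus, for every $v$, this periodic function is almost everywhere constant, as required.

(b) This time let $\Theta=N\bar U\bmod2\pi$, where $\bar U$ is the sample mean. Again $\mathbf w$ is a function of $(D,\Theta)$, and adding $\pi$ to $\Theta$ turns it into $\overline{\mathbf w}$. The variable $\bar U$ is normal with variance $1/k$ and is independent of $D$. So $\Theta$ has density
\[
\frac1{2\pi}\Big(1+2\sum_{r\ge1}q^{r^2}\cos r\theta\Big),\qquad q=e^{-N^2/(2k)}=\delta^3 .
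\]
The laws of $\Theta$ and $\Theta+\pi$ are therefore within total variation distance $2q/(1-q)\le\delta$.
\end{proof}

\begin{lemma}\label{lower1}
For every $k\ge2$ there are $\mu,\nu\in\cZ$, with Lebesgue densities bounded by $2$, such that $d_k(\mu,\nu)=0$ and $\ds(\mu,\nu)\ge1/(3k)$. For every $0<\delta\le1/2$ there are also $\mu,\nu\in\cZ$ with $d_k(\mu,\nu)\le\delta$ and $\ds(\mu,\nu)\ge c/\sqrt{k\log(1/\delta)}$.
\end{lemma}

\begin{proof}
Take $f$ and $N$ from either part of Lemma~\ref{phase}. Let $U$ have density $f$ and distribution function $\Phi$, and let $V$ be an independent uniform variable on $[0,1]$. Let $\mu$ and $\nu$ be the laws of
\[
\Big(\Phi(U),\frac{\chi(U)+V}2\Big)\qquad\text{and}\qquad\Big(\Phi(U),\frac{1-\chi(U)+V}2\Big).
\]
Since $f$ is even, $\Pb(\chi(U)=1)=1/2$. So $\mu,\nu\in\cZ$, and their Lebesgue densities take only the values $0$ and $2$.

The pattern of $k$ points from $\mu$ is a function of $\mathbf w$ and of $k$ independent uniform variables. The pattern of $k$ points from $\nu$ is the same function with $\overline{\mathbf w}$ in place of $\mathbf w$. The bounds on $d_k$ now follow from Lemma~\ref{phase}.

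The rectangle $[\Phi(0),\Phi(\pi/N)]\times[1/2,1]$ has measure $\int_0^{\pi/N}f$ under $\mu$ and measure $0$ under $\nu$. In case (a) we have $f(u)\ge(1-u^2/12)/(2\pi)$, so the integral is at least $\frac1{2k}\big(1-\frac{\pi^2}{36k^2}\big)\ge\frac1{3k}$. In case (b) it is at least $c/N$, since $N\ge2$.
\end{proof}

\subsection{Passing to finite permutations}
For a binary word $u=u_1\cdots u_n$, let $\langle u\rangle=(1+X_{u_1})\cdots(1+X_{u_n})$, where $X_0$ and $X_1$ are noncommuting variables. The coefficients of $\langle u\rangle$ count the occurrences of the subwords of $u$, not necessarily in consecutive positions. Let $\mathcal L_j$ be the integer span of the commutators $[\cdots[X_{i_1},X_{i_2}],\dots,X_{i_j}]$.

We use the following consequence of the theorem of Magnus and Witt~\cite[Chapter~5]{MKS}, applied to the element $u^{-1}v$ of the free group. If $\langle u\rangle$ and $\langle v\rangle$ agree in all degrees below $j$, then the part of degree $j$ of $\langle v\rangle-\langle u\rangle$ lies in $\mathcal L_j$.

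\begin{lemma}\label{repair}
Fix $k$. Let $u_n$ and $v_n$ be binary words of length $n$ such that, for each $j\le k$, the coefficients of degree $j$ in $\langle u_n\rangle-\langle v_n\rangle$ are $o(n^j)$. Then we can append $o(n)$ letters to each word so that the two words agree in all coefficients of degree at most $k$.
\end{lemma}

\begin{proof}
Say that a pair of words $(a,b)$ \emph{realizes} a homogeneous polynomial $P$ of degree $j\ge1$ if $\langle a\rangle-\langle b\rangle=P+(\text{terms of degree}>j)$. Exchanging $a$ and $b$ changes the sign of $P$. Concatenating pairs adds the realized polynomials of a given degree.

Suppose that $(a,b)$ realizes $P$. Let $e$ consist of $r$ copies of the letter $i$, and let $b_1$ be the linear part of $\langle b\rangle$. With $D=\langle a\rangle-\langle b\rangle$, we have
\[
\langle aeb\rangle-\langle bea\rangle=D(\langle eb\rangle-1)-(\langle be\rangle-1)D .
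\]
So $(aeb,bea)$ realizes $[P,b_1+rX_i]$. Similarly $(ba,ab)$ realizes $-[P,b_1]$, and hence $(aebba,beaab)$ realizes $r[P,X_i]$. Start from a run of one letter paired with the empty word. By induction, $r_1\cdots r_j[\cdots[X_{i_1},X_{i_2}],\dots,X_{i_j}]$ is realized by words of length $O_j(r_1+\dots+r_j)$.

Now $\mathcal L_j$ is a fixed lattice. Thus an element of $\mathcal L_j$ with coefficients $o(n^j)$ is an integer combination of the commutators with coefficients $o(n^j)$. Expanding in a base of size $o(n)$ shows that each such integer is, up to sign, a sum of $j$ products of $j$ nonnegative integers of size $o(n)$. The element is therefore realized by words of length $o(n)$.

For $j=1,\dots,k$ in turn, append to $(u_n,v_n)$ a pair that realizes the part of degree $j$ of the current difference $\langle v_n\rangle-\langle u_n\rangle$. This makes the words agree through degree $j$. It changes the coefficients of each degree $l\le k$ by only $o(n^l)$, so the process can continue.
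\end{proof}

\section{Limits of permutation sequences}\label{limits}

We now combine the preceding lemmas to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{inverse}]
The upper bound is Lemma~\ref{upper1}. For the lower bound, take the better of the two examples in Lemma~\ref{lower1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
Let $\mathcal M$ be the set of accumulation points of $(\mu_{\sigma_n})$ in the compact space $\cZ$, and fix $\mu\in\mathcal M$. By Subsection~\ref{basic}, every $\nu\in\mathcal M$ satisfies $d_k(\nu,\mu)\le\delta$. Hence $\ds(\nu,\mu)\le C\omega(k,\delta)$ by Theorem~\ref{inverse}. Every subsequence of $(\mu_{\sigma_n})$ has a further subsequence that converges to a member of $\mathcal M$, so both upper bounds follow.

For the lower bound, choose $\nu,\nu'\in\cZ$ with $d_k(\nu,\nu')\le\delta$ and $\ds(\nu,\nu')\ge c\,\omega(k,\delta)$. Interleave a permutation sequence converging to $\nu$ with one converging to $\nu'$. The resulting sequence is $(k,\delta)$-convergent, and $\limsup_n\ds(\sigma_n,\mu)\ge\ds(\nu,\nu')/2$ for every $\mu$.
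\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
The upper bound is trivial for $k=1$ and for $k^3>n$. Let $\sigma$ be as in Lemma~\ref{upper2}. For each remaining $k$, Chebyshev's inequality gives
\[
\Pb\big(d_k(\sigma,\mu)>\E\,d_k(\sigma,\mu)+C_1k^3/n\big)\le\frac C{C_1^2k^2}.
\]
If $C_1$ is a large constant, these probabilities sum to less than $1$. So one outcome $\sigma_n$ satisfies the required bound for all $k$.

For the lower bound, let $k'=\min\{k,\lfloor n^{1/3}\rfloor\}$. If $k'\ge k_0$, apply Lemma~\ref{lower2} with $k'$ and use $d_k\ge d_{k'}$. Otherwise $\min\{1,k^3/n\}\le k_0^3/n$, and we take $\mu$ to be Lebesgue measure. By~\cite[Theorems~2 and~3]{BLL}, every $\sigma\in S_n$ with $n\ge4$ has $\max_{\tau\in S_4}|t(\tau,\sigma)-1/24|\ge c/n$. Thus $d_k(\sigma,\mu)\ge d_4(\sigma,\mu)\ge c/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{single}]
Let $J=\log(1/\delta)/\log\log(1/\delta)$. For the upper bound, take $j=\min\{k,\lfloor J/2\rfloor\}$. We may assume that $j\ge2$. Since $j!\,e^j\le(ej)^j\le1/\delta$, the hypothesis gives $d_j(\mu,\nu)\le e^{-j}$. Theorem~\ref{inverse} then gives $\ds(\mu,\nu)\le C/j$.

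For the lower bound, choose a constant $C_1$ so that $2^i/i!\le\delta$ for all $i\ge C_1J$. Take the first example in Lemma~\ref{lower1}, with $j=\min\{k,\lceil C_1J\rceil\}$ in place of $k$. Its two measures are at distance at least $1/(3j)$, and their densities of length at most $j$ agree. Both measures are at most twice Lebesgue measure, so all their densities of length $i$ are at most $2^i/i!$. This is at most $\delta$ when $j<i\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $\sigma\in S_n$. A sample of $k$ points from $\mu_\sigma$ occupies some $j\le k$ of the $n$ squares. Given the multiplicities, whose law does not depend on $\sigma$, the occupied squares form a uniformly random $j$-set. The pattern of the sample is obtained from the pattern of this set by replacing its entries with uniformly random permutations of the corresponding lengths. Hence $d_k(\mu_\sigma,\mu_{\sigma'})\le d_k(\sigma,\sigma')$ for $\sigma,\sigma'\in S_n$, and the first assertion follows from Theorem~\ref{inverse}.

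For the second, take $\chi$ and $\Phi$ from case (a) of Lemma~\ref{phase}. Let $u_n$ be the word whose $i$th letter is $\chi(\Phi^{-1}((i-\frac12)/n))$ for $i\in[n]$, and let $v_n$ be its complement. The function $\chi\circ\Phi^{-1}$ has countably many discontinuities, so it is Riemann integrable. Thus the law of a random subword of length $k$ of $u_n$ tends to that of $\mathbf w$, and for $v_n$ it tends to that of $\overline{\mathbf w}$. These two laws coincide, and so do the induced laws of shorter subwords.

Lemma~\ref{repair} now gives extensions $u$ and $v$ of length $n+o(n)$ with equal subword counts up to length $k$. In particular, they have the same length and the same number of ones. By the estimate in Lemma~\ref{lower1}, there is an interval of at least $(1/(3k)-o(1))n$ positions on which $u$ equals $1$ and $v$ equals $0$.

Let $\sigma$ send the positions of the zeros of $u$ increasingly to the lowest values, and the positions of the ones increasingly to the highest values. Define $\sigma'$ from $v$ in the same way. The pattern on a set of positions depends only on the corresponding subword, so $d_k(\sigma,\sigma')=0$. The interval above, together with the interval of highest values, shows that $\ds(\sigma,\sigma')\ge1/(4k)$ for large $n$.
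\end{proof}

\begin{remark}\label{gap}
For all $\mu,\nu\in\cZ$ we have $d_k(\mu,\nu)\le k^3\ds(\mu,\nu)/2$. Indeed, exchange the $k$ sample points one at a time. Given the other $k-1$ points, the pattern depends only on which of $k^2$ rectangles contains the exchanged point. Also $d_k(\sigma,\mu_\sigma)\le k^2/n$ for $\sigma\in S_n$. Combining these facts with Maga's theorem and Theorem~\ref{main}(ii), we find for $k\ge4$ and $n\ge k^3$ that
\[
c\,\frac{k^3}n\le\sup_{\mu\in\cZ}\min_{\sigma\in S_n}d_k(\sigma,\mu)\le C\,\frac{k^3}n\min\Big\{\sqrt{n/k^3},\ \sqrt k,\ \log^{3/2}n\Big\}.
\]
This determines the order when $k$ is bounded and when $n/k^3$ is bounded. We have not been able to decide whether the order is $k^3/n$ throughout the remaining range.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{kernel}}

Fix a smooth function $\psi$ supported in $(-1,1)$ with $\psi(0)=1$, and let $K(x)=\frac1{2\pi}\int\psi(t)e^{\ii tx}dt$. Then $K$ is a Schwartz function with integral $1$. Put $\theta=B/\lambda\le1$. For $x\ge0$ we have $\sum_{p\ge0}\gamma_p(x)(1+\ii\theta t)^p=\lambda e^{\ii Btx}$, and the series converges uniformly for $|t|\le1$. Hence
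\[
BK(B(x-x_0))=\sum_{p\ge0}b_p\gamma_p(x),\qquad b_p=\frac\theta{2\pi}\int\psi(t)e^{-\ii Btx_0}(1+\ii\theta t)^p\,dt .
\]

Suppose first that $p>8\lambda$. Then $|b_p|\le C2^{p/2}$. Also $\int_0^1\gamma_p$ is the probability that a Poisson variable with mean $\lambda$ exceeds $p$, which is at most $\lambda^p/p!\le(e/8)^p$. Since $\sqrt2\,e/8<1/2$, these terms have total $L^1[0,1]$ norm at most $C2^{-8\lambda}$.

Now suppose that $p\le8\lambda$, and let $r(t)=\log(1+\ii\theta t)-\ii\theta t$. We have $r(0)=r'(0)=0$ and $r''(t)=\theta^2/(1+\ii\theta t)^2$. So $|r|$, $|r'|$ and $|r''|$ are at most $\theta^2$ on $[-1,1]$. As $p\theta^2\le8B^2/\lambda$, the function $a=\psi e^{pr}$ satisfies $|a|,|a''|\le Ce^{16B^2/\lambda}$. Integrating by parts twice, we obtain
\[
|b_p|=\frac\theta{2\pi}\Big|\int a(t)e^{\ii t(p\theta-Bx_0)}dt\Big|\le\frac{C\theta\,e^{16B^2/\lambda}}{1+(p\theta-Bx_0)^2}.
\]
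The numbers $p\theta-Bx_0$ are spaced $\theta\le1$ apart. Summing over $p$ therefore gives $\sum_{p\le8\lambda}|b_p|\le Ce^{16B^2/\lambda}$. \qed

\end{document}
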